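\documentclass[12pt,fleqn]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\En}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Real-Time Convergence of Feynman's Series Method\\ for Anharmonic Potentials in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The series method computes a path integral by integrating over finitely many expansion coefficients of the path. We prove that it converges for every complete series and for potentials of arbitrarily fast growth, at complex times and, after smearing in time, on the real axis. For a polynomial potential of degree $2m\ge4$ the threshold on the smearing function is sharp: Gevrey order $2m/(m-1)$. For the quartic oscillator with positive coupling, a Legendre series converges between Gaussian states at each fixed real time, with no smearing.
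\end{abstract}

\section{Introduction}

The energy levels $\lambda_n$ of a confining Hamiltonian $H=-\frac12\partial_x^2+V$ can be read off from its propagator,
\begin{equation}
\sum_n\varphi_n(x_b)\varphi_n(x_a)\,\e^{-i\lambda_nT},\qquad T=t_b-t_a .
\label{spec}
\end{equation}
Feynman and Hibbs \cite{FH} evaluate this quantity for the harmonic oscillator by expanding paths in a sine series and integrating over the coefficients. Russell \cite{Russell} generalizes their method to series of Sturm--Liouville eigenfunctions about a reference classical path. That construction is formal, and does not decide whether the resulting integrals converge to \eqref{spec}.

Anharmonic potentials present two obstacles. The kinetic and potential terms of the action have opposite signs, so the contour rotation which damps one of them can make the other grow. Also, \eqref{spec} has to be read as a distribution; for the quartic oscillator it is nowhere $C^1$ in $(T,x_a,x_b)$ \cite{Yajima}. We prove three results.
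\begin{enumerate}
\item Every complete series converges to the propagator at complex times whenever $V$ satisfies the WKB condition $|V'|=o(V^{3/2})$ where it is large. Under a quantitative form of this condition, it converges on the real axis when tested against compactly supported Gevrey functions of $T$ (Theorem \ref{general}).
\item For a polynomial of degree $2m\ge4$, every series converges against test functions of order $s<2m/(m-1)$. For each $s>2m/(m-1)$ some series diverges (Theorem \ref{poly}).
\item For a quartic potential, the integral over polynomial paths converges between Gaussian states at every fixed real time (Theorem \ref{quartic}).
\end{enumerate}

Section 2 reviews the series method, and Section 3 reduces its convergence to bounds which do not depend on the number of terms. Section 4 proves such a bound for general potentials. Section 5 constructs a contour for polynomial potentials, which Sections 6 and 7 apply. Earlier work is compared in Section 8.

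\section{The framework of the series method}

We set $\hbar$ and the mass equal to one and rescale time to $t\in[0,1]$. An integral of a path functional written without limits is over this interval. With $\langle x,y\rangle=\int\dot x\dot y$ and $\|x\|^2=\langle x,x\rangle$, the action is
\[
S[x]=\frac{\|x\|^2}{2T}-T\int V(x).
\]
The space of variations is the Hilbert space $\mathcal H=H_0^1(0,1)$. If orthonormal functions $e_k\in\mathcal H$ and a function $y\in\mathcal H$ vanish at both ends of an interval $Q=[t_0,t_1]$, then for $t\in Q$
\begin{equation}
\sum_ke_k(t)^2\le\frac{(t-t_0)(t_1-t)}{|Q|},\qquad \int_Qy^2\le\frac{|Q|^2}{\pi^2}\int_Q\dot y^2 .
\label{cell}
\end{equation}
The first inequality bounds the norm of evaluation at $t$, and the second is Wirtinger's.

A \textit{series} consists of a real base path $\gamma\in H^1(0,1)$ from $x_a$ to $x_b$ and linearly independent functions $u_1,u_2,\ldots$ whose span is dense in $\mathcal H$. These do not vary with $T$. The Dirichlet eigenfunctions of any regular Sturm--Liouville problem qualify, and $\gamma$ may be a reference classical path.\footnote{Density is essential. For $V=x^2/2$ and $\gamma=0$, the even modes $\sin2n\pi t$ singled out in \cite{Russell} multiply the free kernel by $\prod_n(1+z^2/4n^2\pi^2)^{-1/2}=\big((z/2)/\sinh(z/2)\big)^{1/2}$. The correct factor is $(z/\sinh z)^{1/2}$.}

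Put $z=iT$. For a subspace $E\subset\mathcal H$ of dimension $N$ and for $\re z>0$, define
\begin{equation}
K_E(z)=(2\pi z)^{-(N+1)/2}\int_E\dd y\,\exp\Big(-\frac{\|\gamma+y\|^2}{2z}-z\int V(\gamma+y)\Big).
\label{KE}
\end{equation}
We write $K_N$ when $E$ is spanned by $u_1,\dots,u_N$. The Lebesgue measure is then $\dd y=J_N\prod\dd a_n$, where $y=\sum a_nu_n$ and $J_N=\det(\langle u_j,u_k\rangle)^{1/2}$. For the sine series $J_N=N!\,(\pi/\sqrt2)^N$, and \eqref{KE} has the normalization of \cite{FH}. Subtracting from $\gamma$ its projection on $E$ does not change \eqref{KE}, so we may assume $\gamma\perp E$.

Write $z=\tau\omega$ with $\tau>0$ and $|\omega|=1$, and let $c=\re\omega$. Scaling paths by $\sqrt\tau$ gives $K_E=(2\pi z)^{-1/2}G_E$, where
\begin{equation}
G_E=(2\pi\omega)^{-N/2}\int_E\dd y\,\e^{-\Phi(\gamma+y)},\qquad
\Phi(x)=\frac{\|x\|^2}{2\omega}+\omega\int V(x).
\label{G}
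\end{equation}
In \eqref{G}, $V$ and $\gamma$ stand for $\tau V(\sqrt\tau\,\cdot)$ and $\gamma/\sqrt\tau$.

Our potentials are real and satisfy
\begin{equation}
V=V_0+B,\qquad V_0\ge1,\qquad |V_0'|\le\vartheta(V_0)\,V_0^{3/2}\ \text{a.e.}
\label{W}
\end{equation}
Here $V_0$ is locally Lipschitz, $B$ is a bounded Borel function, and $\vartheta(v)$ is nonincreasing and tends to zero as $v\to\infty$. With $\vartheta(v)=Cv^{-\delta}$ and $0<\delta<1/2$, this covers all polynomials bounded below, the Morse potential, $\e^{x^2}$ and $\e^{\e^x}$.

Let $K(z)$ be the continuous kernel of $\e^{-zH}$ at $(x_b,x_a)$. It is holomorphic for $\re z>0$, and for $z>0$ it is given by the Feynman--Kac formula \cite{Simon}.

\section{From complex time to real time}

Fix $0<T_1<T_2$. For $s>1$, let $\mathcal G^s$ be the Banach space of smooth functions supported in $[T_1,T_2]$ with
\[
\|\chi\|_s=\sup_{j\ge0}\ \|\chi^{(j)}\|_\infty/j!^s<\infty .
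\]
It contains every Gevrey function of order less than $s$ with such support. The real-time value of a holomorphic function $f$ is
\begin{equation}
(f,\chi)=\lim_{\varepsilon\downarrow0}\int\dd T\,\chi(T)f(\varepsilon+iT).
\label{pair}
\end{equation}
For a discrete spectrum, $(K,\chi)$ is \eqref{spec} integrated against $\chi$.

For $K_N$ no regulator is needed, because
\[
(K_N,\chi)=\int_E\dd y\int\dd T\,\chi(T)\,(2\pi iT)^{-(N+1)/2}\,\e^{iS[\gamma+y]} .
\]
Indeed, near the imaginary axis and for large $y$, the $z$-derivative of the exponent in \eqref{KE} has modulus at least a constant times $\|y\|^2$, and its higher derivatives are $O(\|y\|^2)$. Integration by parts in $T$ therefore gives rapid decay in $y$, uniformly in $\varepsilon$.

\begin{lemma}\label{vitali}
Assume \eqref{W}. If the $K_N$ are uniformly bounded on compact subsets of $\re z>0$, then $K_N\to K$ uniformly on such sets.
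\end{lemma}

\begin{proof}
By Vitali's theorem it suffices to take $z>0$. Let $\gamma_N$ be $\gamma$ minus its projection on the first $N$ functions. It converges in $H^1$ to the straight line from $x_a$ to $x_b$. Orthonormalize the $u_n$ to obtain $e_n$, and let $\zeta_n$ be independent standard normal variables. Then
\[
K_N(z)=\frac{\e^{-\|\gamma_N\|^2/2z}}{\sqrt{2\pi z}}\ \mathbb E\,\e^{-z\int V(x_N)},\qquad x_N=\gamma_N+\sqrt z\sum_{n\le N}\zeta_ne_n .
\]
Almost surely $x_N$ converges uniformly to a Brownian bridge $x$ \cite{ItoNisio}, so $\int V_0(x_N)\to\int V_0(x)$. For $0<t<1$, the Gaussian law of $x_N(t)$ converges in total variation to that of $x(t)$. Approximating $B$ by continuous functions in $L^1$ of the latter law gives $\mathbb E|B(x_N(t))-B(x(t))|\to0$. Bounded convergence now yields the Feynman--Kac formula.
\end{proof}

The next lemma is a version of a classical fact about boundary values \cite{Komatsu}.

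\begin{lemma}\label{boundary}
Let $f_N\to f$ be holomorphic functions converging locally uniformly in $\re z>0$. Suppose $|f_N(\varepsilon+iT)|\le C\exp(C\varepsilon^{-p})$ for all $N$, all $T\in[T_1,T_2]$ and all small $\varepsilon$. If $1<s<1+1/p$ and $\chi\in\mathcal G^s$, then the limits \eqref{pair} exist and $(f_N,\chi)\to(f,\chi)$.
\end{lemma}

\begin{proof}
For a holomorphic function with this bound, let $I(\varepsilon)$ be the integral in \eqref{pair}. Integration by parts gives $|I^{(j)}(\varepsilon)|\le Cj!^s\exp(C\varepsilon^{-p})$. Take $\varepsilon_n=\varepsilon_1n^{1-s}$ with $\varepsilon_1\le1/2$ small, and put
\[
A_n=\sum_{j\le n}I^{(j)}(\varepsilon_n)\frac{(-\varepsilon_n)^j}{j!} .
\]
The derivative of this sum with respect to $\varepsilon_n$ is $I^{(n+1)}(\varepsilon_n)(-\varepsilon_n)^n/n!$. Since $(n+1)!\le2n^{n+1}$,
\[
|A_{n+1}-A_n|\le C(n+1)!^{s-1}\varepsilon_n^{n+1}\exp(C\varepsilon_{n+1}^{-p})\le C2^{-n}\exp\big(Cn^{p(s-1)}\big).
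\]
Hence $A_n$ converges uniformly over all functions with the given bound. Each $A_n$ is continuous under locally uniform convergence of such functions, and so is $\lim A_n$.

For the translate of a function by a small $\eta>0$, Taylor's formula shows that $\lim A_n=I(\eta)$. Letting $\eta\downarrow0$ identifies $\lim A_n$ for the original function with \eqref{pair}. Both claims follow.
\end{proof}

\section{The series method for rapidly growing potentials}

\begin{theorem}\label{general}
Assume \eqref{W}. For every series, $K_N\to K$ locally uniformly in $\re z>0$. If $\vartheta(v)=Cv^{-\delta}$, then $(K_N,\chi)\to(K,\chi)$ for all $\chi\in\mathcal G^s$ with $s<1+2\delta/(\delta+7)$. If $V$ is bounded, this holds for all $s<3$.
\end{theorem}

The theorem rests on the following estimate. If $V=V_0+B$ with $V_0>0$, and $V_0^{-1/2}$ is Lipschitz with constant $\eta=2^{-10}c^{7/2}$, then
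\begin{equation}
|G_E|\le2\exp\big(c^{-1/2}\|B\|_\infty\big)\qquad\text{for all }E\text{ and }\gamma .
\label{key}
\end{equation}

To deduce the theorem, choose $M\ge1$ with $\vartheta(M)\le2\eta$. Replace $V_0$ by $\max(V_0,M)$ and absorb the difference into $B$. The Lipschitz condition then holds, and it is invariant under the scaling in \eqref{G}. Thus
\begin{equation}
|K_E(z)|\le|z|^{-1/2}\exp\big(|z|\,c^{-1/2}(M+\|B\|_\infty)\big),
\label{Kbound}
\end{equation}
uniformly in $E$, $\gamma$ and the endpoints. Lemma \ref{vitali} applies. For $\vartheta(v)=Cv^{-\delta}$ we may take $M=O(c^{-7/(2\delta)})$, so Lemma \ref{boundary} applies with $p=(\delta+7)/(2\delta)$. For bounded $V$ we take $V_0=M=1$ and $p=1/2$.

\begin{proof}[Proof of \eqref{key}]
We cut time more finely where the potential is large, and show that the damping gained from each cut exceeds its cost.

\textit{Step 1: expansion over trees.} Put $\Lambda=64c^{-5/4}$ and $M_j=2^j\Lambda$. By dominated convergence it suffices to prove \eqref{key} with $\min(V_0,M_L)$ in the exponent, uniformly in $L$. For a dyadic interval $I\subset[0,1]$ of length $2^{-j}$, $0\le j<L$, define
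\[
D_I=\min(V_0,M_{j+1})-\min(V_0,M_j),\qquad f_I=\exp\Big(-\omega\int_ID_I(x)\Big).
\]
The potential factor is $\exp\big(-\omega\int[\min(V_0,M_0)+B]\big)\prod_If_I$.

A \textit{tree} is a set of these intervals, possibly empty, which contains the parent of each of its members other than $[0,1]$. There are at most $4^n$ trees with $n$ nodes. We have
\begin{equation}
\prod_If_I=\sum_{\text{trees}}\ \prod_{\text{leaves }I}(f_I-1)\prod_{\text{other nodes }I}f_I .
\label{trees}
\end{equation}
To see this, let $1+g_I$ be the product of $f_{I'}$ over $I'\subset I$, and let $I_1,I_2$ be the halves of $I$. Then $g_I=(f_I-1)+f_I(g_{I_1}+g_{I_2}+g_{I_1}g_{I_2})$, and \eqref{trees} follows by iteration.

Fix a tree with $n$ nodes. For each leaf write
\[
f_I-1=-\omega\int_0^1\dd r_I\int_I\dd t_I\,D_I(x(t_I))\exp\Big(-\omega r_I\int_ID_I(x)\Big).
\]
Here $0\le D_I\le\Lambda/|I|$, and $D_I$ vanishes unless $V_0>\Lambda/|I|$. We fix the $r_I$ and $t_I$; restoring their integrals and the sizes of the $D_I$ will cost at most $\Lambda^n$.

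Halving every node which is not a leaf cuts $[0,1]$ into \textit{cells}. The remaining potential factor is $\exp\big(-\omega\int[U(t,x)+B(x)]\big)$, where on a cell $Q$
\[
U(t,x)=\phi_Q(V_0(x)),\qquad\phi_Q(v)=(1-r)\min(v,M_k)+r\min(v,M_{k+1}).
\]
Here $2^{-k}$ is the length of the smallest node $I\supset Q$, with $r=r_I$ if $I$ is a leaf and $r=1$ otherwise. For the empty tree, $Q=[0,1]$ and $k=r=0$.

\textit{Step 2: oscillation of $U$.} We claim that for $t\in Q$ and real $x,y$,
\begin{equation}
|U(t,x+y)-U(t,x)|\le c^{3/2}\Big(\tfrac12U(t,x)+\frac{y^2}{|Q|^2}\Big).
\label{osc}
\end{equation}
Let $M=2\Lambda/|Q|\ge M_{k+1}$. Then $U=\phi_Q(\rho^{-2})$, where $\rho=\max(V_0^{-1/2},M^{-1/2})$ is $\eta$-Lipschitz. The function $\phi_Q$ is concave, nondecreasing and zero at zero, so $|\phi_Q(v')-\phi_Q(v)|\le\phi_Q(v)|v'/v-1|$.

If $\eta|y|\sqrt M\le c^{3/2}/8$, the relative change of $\rho$ is at most $c^{3/2}/8$. That of $\rho^{-2}$ is then at most $c^{3/2}/2$, which gives \eqref{osc}. Otherwise the left side of \eqref{osc} is at most $M\le64c^{-3}M^2\eta^2y^2=c^{3/2}y^2/|Q|^2$.

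\textit{Step 3: fluctuations inside the cells.} Let $E'\subset E$ consist of the functions vanishing at the ends of all cells and at all $t_I$. Its orthogonal complement $E''$ in $E$ has dimension at most $n$. Write $x=\xi+y$ with $\xi\in\gamma+E''$ and $y\in E'$. Then $\|x\|^2=\|\xi\|^2+\|y\|^2$, and the factors $D_I(x(t_I))$ depend only on $\xi$.

Let $W$ be a standard Gaussian vector in $E'$. For every bounded Borel function $g$,
\begin{equation}
\bigg|\int_{E'}\frac{\dd y\ \e^{-\|y\|^2/2\omega}}{(2\pi\omega)^{\dim E'/2}}\,\e^{-\omega\int g(t,y(t))}\bigg|
\le\mathbb E\exp\Big(c^{-1/2}\int|g(t,c^{-1/2}W(t))|\Big).
\label{dyson}
\end{equation}
Indeed, expand the last exponential on the left. At fixed times, the $j$th term depends on at most $j$ linear functionals of $y$, and the directions orthogonal to these integrate to one. In each remaining direction, the modulus of the complex Gaussian density is $c^{-1/2}$ times a normal density of variance $1/c$. Summing over $j$ gives \eqref{dyson}.

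Apply this with $g=U(t,\xi+y)-U(t,\xi)+B(\xi+y)$. By \eqref{osc}, the right side of \eqref{dyson} is at most
\[
\exp\Big(\frac c2\int U(t,\xi)+c^{-1/2}\|B\|_\infty\Big)\ \mathbb E\exp\sum_Q|Q|^{-2}\int_QW^2 .
\]
By \eqref{cell}, the eigenvalues $\mu_j$ of the last quadratic form satisfy $\mu_j\le\pi^{-2}$ and $\sum\mu_j\le(n+1)/6$. The expectation is therefore $\prod(1-2\mu_j)^{-1/2}\le\e^{(n+1)/3}$.

\textit{Step 4: the cost of a node.} Suppose all factors $D_I(\xi(t_I))$ are nonzero. We claim that
\begin{equation}
\tfrac12\|\xi\|^2+\int U(t,\xi)\ge n\Lambda/4 .
\label{agmon}
\end{equation}
A node $I$ of length $2^{-j}$ contains a leaf, and hence a time at which $V_0(\xi)>M_j$. There are two cases.

If $V_0(\xi)\ge3M_j/4$ throughout $I$, then the layer $\min(V_0,M_j)-\min(V_0,M_j/2)$ has integral at least $\Lambda/4$ along $\xi$ over $I$. At each time, the layers of the nodes containing that time add up to at most $U$.

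Otherwise $V_0(\xi)$ crosses the range $(3M_j/4,M_j)$ during an open subinterval of $I$, while staying in that range. There $V_0^{-1/2}$ changes by more than $M_j^{-1/2}/7$. By Cauchy--Schwarz, this subinterval contributes at least $1/(49\eta^2\Lambda)\ge\Lambda/2$ to $\|\xi\|^2$. Subintervals belonging to different nodes are disjoint, since either the nodes or the ranges are disjoint. This proves \eqref{agmon}.

After Step 3, the weight left on $\xi$ is $\exp\big(-\frac c2\|\xi\|^2-\frac c2\int U(t,\xi)\big)$. By \eqref{agmon} it is at most $\exp(-c\|\xi\|^2/4-cn\Lambda/8)$. The normalized integral over $E''$ contributes at most $(2/c)^{n/2}$. Altogether,
\[
|G_E|\le\e^{1/3}\exp\big(c^{-1/2}\|B\|_\infty\big)\sum_{n\ge0}\Big(4\Lambda\,\e^{1/3}\sqrt{2/c}\ \e^{-c\Lambda/8}\Big)^n .
\]
With $v=c^{-1/4}\ge1$, the ratio of this geometric series is at most $512v^7\e^{-8v}<1/5$. This proves \eqref{key}.
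\end{proof}

\section{A contour for polynomial potentials}

From now on $V$ is a polynomial of degree $2m\ge4$ with positive leading coefficient. We keep $\tau$ in a compact subset of $(0,\infty)$, so the estimates for the scaled potential in \eqref{G} are uniform in $\tau$. Let $\omega=c+i\sigma$ with $0<c\le1/2$ and $\sigma>0$, and define
\[
\kappa=\frac{\sigma}{1+c},\qquad\nu=\frac1{1-c}=\frac{1+\kappa^2}{2\kappa^2},\qquad\alpha=\frac{m-1}{2m}.
\]
Note that $\kappa\sigma=1-c$ and $1/\sqrt3\le\kappa\le1$. The letters $C$ and $b$ denote positive constants independent of $E$, $\gamma$ and $c$.

We treat two cases together. For \textit{fixed endpoints}, $\X=E$ and $\gamma\perp E$. For \textit{free endpoints}, $\X$ is the sum of $E$ and the affine functions, and $\gamma=0$. Write $[g]=g(0)+g(1)$, give $\X$ the Euclidean norm $|y|_*^2=\|y\|^2+[y^2]$, and let $n=\dim\X$.

For a complex path $X+iw$, with $X=\gamma+u$ and $u,w\in\X$, put
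\begin{align*}
D&=(1+X^2)^{m-1}w^2+w^{2m},\\
\En&=1+\int(X^{2m}+w^{2m})+[X^2+w^2],\\
Y&=1+\int D+[X^2+w^2]+\|w\|_{L^6}^2 .
\end{align*}
We estimate integrals
\begin{equation}
Z=(2\pi)^{-n/2}\int_\X\dd u\,\mathcal A(\gamma+u)\,\e^{-\Phi(\gamma+u)},\qquad
|\mathcal A(X+iw)|\le C\En\,\e^{-b_0[X^2]+C_1[w^2]},
\label{Z}
\end{equation}
where $\mathcal A$ is entire and $b_0>0$. For fixed endpoints $\mathcal A=1$ is admissible, and then $|Z|=|G_E|$.

For a large constant $\Gamma$, we define the contour $u\mapsto X+iw(u)$ by
\begin{equation}
\langle\kappa u-w,y\rangle=\int\big(\kappa^2\sigma V'(X)+\Gamma\,\partial_wD\big)y+2\Gamma[wy]\qquad\text{for all }y\in\X .
\label{contour}
\end{equation}
This is the critical point equation of a coercive function of $w$ with positive definite Hessian. It therefore has a unique solution, which is smooth in $u$. The main part $w=\kappa u$ is the steepest descent contour of the free particle.

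\begin{lemma}\label{main}
For $\Gamma$ large enough, and with $\En$ and $Y$ evaluated on the contour,
\[
|Z|\le\sum_{k\ge0}\exp\big(C(k+1)2^{\alpha k}\big)\sup_{2^k\le\En<2^{k+1}}\e^{-b(c\En+Y)} .
\]
\end{lemma}

\begin{proof}
\textit{Step 1: the deformation.} Taylor's formula gives
\[
|\re V(X+iw)-V(X)|+|\im V(X+iw)-V'(X)w|\le C_0D .
\]
For $0\le\theta\le1$ we have $D(X,\theta w)\le\theta^2D(X,w)$. Hence $|\mathcal A\e^{-\Phi}|\le C\En\e^{-h(\theta)}$ at $X+i\theta w$, where
\begin{align*}
h(\theta)={}&\frac c2\big(\|u\|^2-\theta^2\|w\|^2\big)+\theta\sigma\Big(\langle u,w\rangle-\int V'(X)w\Big)+c\int V(X)\\
&+b_0[X^2]-\theta^2\Big(C_0\int D+C_1[w^2]\Big).
\end{align*}
Put $q=\kappa u-w$. Substituting $u=(w+q)/\kappa$ gives
\[
\frac c2\big(\|u\|^2-\|w\|^2\big)+\sigma\langle u,w\rangle=\nu\|w\|^2+\frac{\langle q,w\rangle}{\kappa^2}+\frac{c\|q\|^2}{2\kappa^2}.
\]
Use \eqref{contour} with $y=w$, together with $w\,\partial_wD\ge2D$. If $2\Gamma\ge\max(C_0+1,C_1+3)$, then
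\begin{equation}
h(1)\ge\nu|w|_*^2+\frac c2\|q\|^2+c\int V(X)+\int D+b_0[X^2]+[w^2].
\label{h1}
\end{equation}

For fixed $c$, both $h(0)$ and $h(1)$ grow at least quadratically in $u$. Since $h$ is concave, the same is true uniformly in $\theta$. Moreover $w$ and its derivative $w'$ grow at most polynomially in $u$, by \eqref{contour} with $y=w$ and by \eqref{lin} below. Stokes' theorem therefore moves \eqref{Z} to the contour, with Jacobian $\det(1+iw')$.

By \eqref{h1} and $V(X)\ge bX^{2m}-C$, it remains to prove for some fixed small $\varepsilon>0$ that
\begin{equation}
(2\pi)^{-n/2}\int_{2^k\le\En<2^{k+1}}\dd u\,|\det(1+iw')|\,\e^{-\nu|w|_*^2+\varepsilon\|w\|_{L^6}^2}\le\exp\big(C(k+1)2^{\alpha k}\big).
\label{volume}
\end{equation}

\textit{Step 2: the derivative.} Differentiating \eqref{contour} gives
\begin{equation}
(1+\A)w'=\kappa-\B ,
\label{lin}
\end{equation}
where $\A$ and $\B$ are the symmetric operators on $(\X,|\cdot|_*)$ with quadratic forms
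\[
\Gamma\int(\partial_w^2D)\,y^2+(2\Gamma-1)[y^2],\qquad
\int\big(\kappa^2\sigma V''(X)+\Gamma\,\partial_X\partial_wD\big)y^2+\kappa[y^2].
\]
Let $\beta=(1+X^2)^{m-1}+w^{2m-2}$. Then $2\beta\le\partial_w^2D\le C\beta$ and $|V''(X)|+|\partial_X\partial_wD|\le C\beta$. Thus $\A>0$ and $-C\A\le\kappa\A+\B\le C\A$. It follows that
\begin{equation}
w'=\kappa-R,\qquad R=(1+\A)^{-1}(\kappa\A+\B)=\A^{1/2}\Theta\A^{1/2},\qquad\|\Theta\|\le C .
\label{R}
\end{equation}
In particular $\|R\|\le C\En$.

\textit{Step 3: a partition adapted to the path.} Starting from $[0,1]$, halve a dyadic interval $Q$ whenever $|Q|\int_Q\beta>\varepsilon_0$, where $\varepsilon_0$ is a small constant. H\"older's inequality gives $\int\beta\le C\En^{2\alpha}$. So at most $\min(2^j,C2^{-j}\En^{2\alpha})$ intervals of length $2^{-j}$ are halved. Summing over $j$, a path with $\En<2^{k+1}$ has at most $n_k=C2^{\alpha k}$ partition points. Counting trees, there are at most $\e^{Cn_k}$ possible partitions. It suffices to prove \eqref{volume} on the Borel set $\Sigma$ of those $u$ which have one given partition and satisfy $2^k\le\En<2^{k+1}$.

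Let $P$ project orthogonally onto the functions in $\X$ which vanish at all partition points, including $0$ and $1$. This subspace has codimension at most $n_k$. By \eqref{cell}, $\|P\A P\|\le C\varepsilon_0$ and $\tr P\A P\le Cn_k$. For small $\varepsilon_0$, \eqref{R} then gives
\begin{equation}
\|PRP\|\le\kappa/2,\qquad\|PRP\|_1\le Cn_k ,
\label{PRP}
\end{equation}
where $\|\cdot\|_1$ is the trace norm. The difference $R-PRP$ has rank at most $2n_k$. Bounding the determinant by singular values, we obtain
\begin{equation}
|\det(1+iw')|\le(1+\kappa^2)^{n/2}(1+\|R\|)^{2n_k}\e^{\|PRP\|_1}\le(1+\kappa^2)^{n/2}\e^{C(k+1)n_k}.
\label{det}
\end{equation}

\textit{Step 4: a change of variables.} On $\Sigma$ use the coordinates $v_1=(1-P)u$ and $v_2=Pw(u)$. Their Jacobian is the determinant of $\kappa-PRP$ on $P\X$. By \eqref{PRP}, its modulus is at least $\kappa^n\e^{-Cn_k}$.

These coordinates are injective on $\Sigma$. For two points of $\Sigma$, subtract the two copies of \eqref{contour}. This gives $(1+\bar\A)\Delta w=(\kappa-\bar\B)\Delta u$, where the bars denote averages over the straight segment between the two pairs $(X,w)$. The form inequalities of Step 2 survive averaging. Since $\beta$ is convex in $(X,w)$, also $\|P\bar\A P\|\le C\varepsilon_0$. Hence $\Delta w=(\kappa-\bar R)\Delta u$ with $\|P\bar RP\|\le\kappa/2$. If $\Delta u\in P\X$ and $P\Delta w=0$, it follows that $\Delta u=0$.

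Equation \eqref{contour} also gives $|q|_*\le C\En$, so $|(1-P)w|_*\ge\kappa|v_1|_*-C2^k$. Because $\|y\|_{L^6}\le C|y|_*$, for small $\varepsilon$ the exponent on the left of \eqref{volume} is at most
\[
-\nu|v_2|_*^2+2\varepsilon\|v_2\|_{L^6}^2-\tfrac12\big(\kappa|v_1|_*-C2^k\big)_+^2 .
\]
The integral over $v_1$ is at most $(C2^k)^{n_k}$. Under the normalized Gaussian weight $\e^{-\nu|v_2|_*^2}$, each $v_2(t)$ has variance at most $1/8$ by \eqref{cell}. Jensen's inequality gives $\mathbb E\|v_2\|_{L^6}^{2j}\le C^jj!$, so for small $\varepsilon$ the integral over $v_2$ is at most $C(\pi/\nu)^{n/2}$.

The factors which depend on the dimension now cancel exactly:
\[
(2\pi)^{-n/2}\,(1+\kappa^2)^{n/2}\,\kappa^{-n}\,(\pi/\nu)^{n/2}=1 .
\]
Together with \eqref{det}, this proves \eqref{volume}.
\end{proof}

\section{The sharp threshold for polynomial potentials}

\begin{theorem}\label{poly}
Let $V$ be a polynomial of degree $2m\ge4$ with positive leading coefficient. Fix $x_a,x_b$, and put $s_*=2m/(m-1)$.

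(a) If $s<s_*$, then $(K_N,\chi)\to(K,\chi)$ for every series and every $\chi\in\mathcal G^s$.

(b) If $s>s_*$, there are a series of smooth functions and a $\chi\in\mathcal G^s$ for which $(K_N,\chi)$ is unbounded.
\end{theorem}

For the quartic oscillator the threshold is $s_*=4$. By (b), ordinary convergence in the sense of distributions cannot hold for all series.

\begin{proof}[Proof of (a)]
Apply Lemma \ref{main} with fixed endpoints and discard $Y$. By Young's inequality,
\[
|G_E|\le\sum_k\exp\big(C(k+1)2^{\alpha k}-bc2^k\big)\le C\exp(Cc^{-p})
\]
for every $p>\alpha/(1-\alpha)$. As $p$ decreases to this value, $1+1/p$ increases to $1/\alpha=s_*$. Theorem \ref{general} and Lemma \ref{boundary} finish the proof.
\end{proof}

\begin{proof}[Proof of (b)]
Choose a smooth base path equal to $x_a$ on $[0,1/2]$. For any finite-dimensional $E$, the rotation $y\mapsto\e^{-i\pi/(4m)}y$ in \eqref{KE} continues $K_E(iT)$ holomorphically to $\re T>0$. In particular $\chi\mapsto(K_E,\chi)$ is a bounded functional on $\mathcal G^s$.

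We show that every finite-dimensional $F\subset C_c^\infty(0,1)$ lies in a finite-dimensional $E\subset C_c^\infty(0,1)$ for which this functional has arbitrarily large norm. Alternate such enlargements with the addition of members of a dense sequence in $\mathcal H$ taken from $C_c^\infty(0,1)$. This produces a series along which the norms are unbounded, and the uniform boundedness principle supplies $\chi$. In the rest of the proof, constants may depend on $F$.

\textit{Step 1: independent bumps.} All functions in $F$ vanish on some $[0,d]$ with $d\le1/2$. Divide $[d/2,d]$ into $n$ intervals of length $h=d/(2n)$. Fix $e\in C_c^\infty(0,1)$, odd about $1/2$, with $\|e\|=1$. On each interval place a translate of $\sqrt h\,e(t/h)$. These $n$ functions are orthonormal and orthogonal to $F$ and $\gamma$. Let $E$ be their span together with $F$.

The integral \eqref{KE} factorizes. With $\mu=h^{-(m+1)/(m-1)}$, scaling each new coefficient by $\sqrt\mu$ gives
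\[
K_E(iT)=K_F(iT)\,g_n(T)^n,\qquad
g_n(T)=\sqrt{\frac{\mu}{2\pi iT}}\int_{\mathbb R}\dd\xi\,\exp\Big(i\mu\Big[\frac{\xi^2}{2T}-TP_n(\xi)\Big]\Big),
\]
where
\[
P_n(\xi)=h^{2m/(m-1)}\int\big(V(x_a+h^{-1/(m-1)}\xi e)-V(x_a)\big).
\]
The polynomials $P_n$ are even, vanish at zero, and converge coefficientwise to $p_0\xi^{2m}$ with $p_0>0$.

For large $n$ and $T\in[T_1,T_2]$, the phase has three real critical points, $0$ and $\pm\xi_n$. Its second derivatives there tend to $1/T$ and $-(2m-2)/T$. Stationary phase, with the tails removed by an integration by parts, gives uniformly
\[
g_n(T)=1-\frac{2i}{\sqrt{2m-2}}\,\e^{i\mu\Delta_n(T)}+o(1),
\]
where $\Delta_n$ is the critical value at $\xi_n$. The derivative $\Delta_n'=-\xi_n^2/(2T^2)-P_n(\xi_n)$ is bounded away from zero.

The function $K_F$ is not identically zero, since it is positive for $z>0$. Choose $T_0\in(T_1,T_2)$ with $K_F(iT_0)\ne0$. There are then times $T_n'\to T_0$ at which the two terms of $g_n$ are in phase. For large $n$,
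\begin{equation}
|K_E(iT_n')|\ge b\big(1+(2m-2)^{-1/2}\big)^n .
\label{big}
\end{equation}
Rotating $\xi$ by $\e^{-i\pi/(4m)}$ shows that $|g_n|\le\e^{C\mu}$ on compact subsets of $\re T>0$. Hence, for a small fixed $r$,
\begin{equation}
|K_E(iT)|\le\e^\Omega\quad\text{for }|T-T_n'|\le2r,\qquad\Omega=Cn\mu=O(n^{s_*}).
\label{crude}
\end{equation}

\textit{Step 2: a test function which detects \eqref{big}.} Define
\[
k(t)=\e^{-2\Omega t^2/r^2}\,\frac{\sin(4\Omega t/r)}{\pi t},\qquad\chi_n(T)=(\chi_0k)(T-T_n').
\]
Here $\chi_0$ is a fixed Gevrey function of order less than $s$, equal to one on $[-r,r]$ and supported in $[-2r,2r]$.

On $[-r,r]$, split the sine into two exponentials. Move each path of integration to the other three sides of a rectangle of height $r/2$, in the half-plane where that exponential decays. On these sides, and for real $r\le|t|\le2r$, the kernel is $O(\e^{-3\Omega/2})$. The residue at $t=0$ and \eqref{crude} give
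\begin{equation}
(K_E,\chi_n)=K_E(iT_n')+O(\e^{-\Omega/2}).
\label{detect}
\end{equation}

For $|\im t|\le\varrho\le1$ we have $|k(t)|\le C\Omega\e^{C\Omega\varrho}$. Cauchy's estimate with $\varrho=\min(1,j/\Omega)$ yields $\|k^{(j)}\|_\infty\le\Omega C^{j+1}\max(j!,\Omega^j)$. By Leibniz's rule, $\|\chi_n\|_s\le\exp(C\Omega^{1/s})$. Since $s>s_*$, this is $\e^{o(n)}$. Equations \eqref{big} and \eqref{detect} show that the norm of $\chi\mapsto(K_E,\chi)$ tends to infinity with $n$.
\end{proof}

\section{The quartic oscillator at a fixed time}

A suitable choice of series removes the need for smearing in time. Let $\gamma$ be the straight line and let
\[
u_n(t)=\int_0^t\dd t'\,\mathrm P_n(2t'-1),\qquad n\ge1,
\]
where $\mathrm P_n$ is the Legendre polynomial. These functions solve the singular Sturm--Liouville problem $-\ddot u_n=n(n+1)u_n/(t(1-t))$. The paths in $K_N$ are exactly the polynomials of degree at most $N+1$ with the given endpoints.

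Let $\psi_a,\psi_b$ be entire functions with $|\psi(x+iy)|\le C\e^{-bx^2+Cy^2}$. This class contains all Gaussian wave packets and Hermite functions. It is closed under differentiation and under multiplication by $x$. Define
\[
I_N(z)=\iint\dd x_a\,\dd x_b\ \psi_b(x_b)\,K_N(z)\,\psi_a(x_a).
\]
Its boundary value $I_N(iT)$ is the ordinary oscillatory integral of $\psi_b\,\e^{iS}\psi_a$ over polynomial paths, normalized as in \eqref{KE}.

\begin{theorem}\label{quartic}
Let $V$ be a quartic polynomial with positive leading coefficient. Then, locally uniformly in $T>0$,
\[
\lim_{N\to\infty}I_N(iT)=\int_{\mathbb R}\dd x\ \psi_b(x)\,\big(\e^{-iTH}\psi_a\big)(x).
\]
\end{theorem}

\begin{proof}
We use Section 5 with free endpoints, $m=2$ and $\alpha=1/4$. Thus $\X$ is the space of polynomials of degree at most $N+1$. The main point is that on the contour
\begin{equation}
\En\le CY^3 .
\label{EY}
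\end{equation}

Put $p=X-w/\kappa\in\X$. Dividing \eqref{contour} by $\kappa$ gives an approximate Euler--Lagrange equation,
\[
\int\dot p\dot y=(1-c)\int V'(p)y+\int fy+\frac{2\Gamma}{\kappa}[wy],
\]
in which
\[
f=(1-c)\big(V'(X)-V'(p)\big)+\frac\Gamma\kappa\,\partial_wD,\qquad|f|\le C(1+p^2+w^2)|w| .
\]
Polynomials of bounded degree are invariant under dilations of time. We may therefore take $y=(t-\frac12)\dot p$. Integration by parts gives
\[
\frac12\int\dot p^2+(1-c)\int V(p)+\frac14[\dot p^2]=\frac{1-c}2[V(p)]+\int fy+\frac{2\Gamma}\kappa[wy].
\]
The term $[\dot p^2]$ has the favorable sign. Let $\mathcal K=1+\int(\dot p^2+p^4)$. Absorbing the factors of $\dot p$ on the right by Cauchy--Schwarz, we find
\[
\mathcal K\le C\Big(1+[p^4+w^2]+\int f^2\Big).
\]

Now $[p^4+w^2]\le CY^2$, $\int w^6\le Y^3$ and $\int(1+p^2)w^2\le CY$. Also
\[
\|p\|_\infty^3\le\int|p|^3+3\int p^2|\dot p|\le C\mathcal K .
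\]
Hence $\int f^2\le C(Y^3+\mathcal K^{2/3}Y)$, and Young's inequality gives $\mathcal K\le CY^3$. Since $\En\le C(\mathcal K+Y)$, this proves \eqref{EY}.

Lemma \ref{main} now yields
\begin{equation}
|Z|\le\sum_k\exp\big(C(k+1)2^{k/4}-b\,2^{k/3}\big)\le C,
\label{uniform}
\end{equation}
uniformly in $N$ and in $0<c\le1/2$.

After scaling paths by $\sqrt\tau$, $I_N(\tau\omega)$ is an integral of the form \eqref{Z}. Its prefactor has modulus independent of $N$, and its amplitude is $\mathcal A(x)=\sqrt\tau\,\psi_a(\sqrt\tau x(0))\,\psi_b(\sqrt\tau x(1))$. Differentiation in $\tau$ acts on this amplitude or inserts the integral of a quartic polynomial in $x$. The new amplitude again satisfies the bound in \eqref{Z}. So \eqref{uniform} bounds $I_N'(z)$ as well. For $T\in[T_1,T_2]$ and small $\varepsilon>0$,
\[
|I_N(iT)-I_N(\varepsilon+iT)|\le C\varepsilon\qquad\text{uniformly in }N .
\]

For fixed $\varepsilon$, Theorem \ref{general} and the bound \eqref{Kbound} allow dominated convergence in the endpoints. Thus $I_N(\varepsilon+iT)\to\int\psi_b\,\e^{-(\varepsilon+iT)H}\psi_a$, uniformly in $T\in[T_1,T_2]$. The theorem follows on letting $\varepsilon\downarrow0$.
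\end{proof}

\section{Discussion}

The freedom to use series other than Fourier's goes back to Davison \cite{Davison}, and the Sturm--Liouville version which prompted this work is Russell's \cite{Russell}. At imaginary time the convergence of random series is well understood \cite{PD}, and the probabilistic argument of Lemma \ref{vitali} belongs to that theory. Gaussian integrals with complex variance were studied by Cameron \cite{Cameron}.

In real time, the theory of infinite-dimensional oscillatory integrals gives convergence for every basis when $V$ is a quadratic polynomial plus the Fourier transform of a finite measure \cite{ET,AHM}. Extensions toward the Sj\"ostrand class are developed in \cite{MNT}. For a quartic potential, Albeverio and Mazzucchi \cite{AM05} evaluate the oscillatory integrals by a linear rotation, which requires negative coupling. For positive coupling and for higher degrees they represent the solution by analytically continued Wiener integrals \cite{AM05,AM09}. Theorems \ref{poly} and \ref{quartic} instead treat the finite-dimensional integrals themselves, with the confining sign. Theorem \ref{general} needs neither analyticity nor a growth restriction. To our knowledge, these are the first real-time convergence theorems for Fourier and Legendre series with confining superquadratic potentials.

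Time slicing has a separate theory, based on products of short-time operators. Nelson \cite{Nelson} obtains fixed-time convergence with an approximate action. Ichinose \cite{Ichinose} obtains it in $L^2$ with the exact action on broken lines for polynomially growing potentials. Fourier and Legendre series have no such product structure.

The closest precedent for Section 5 is the proposal of Feldbrugge and Turok \cite{FT}, which they present as not fully rigorous. They keep the high modes near the free steepest descent contour and treat the low modes separately, as we do. The single contour \eqref{contour} avoids their sum over classical saddles, and permits estimates uniform in the cutoff. The expansion of Section 4 follows the spirit of phase cell expansions \cite{GJ}, and \eqref{agmon} is an estimate of Agmon type \cite{Agmon}. The test function $(t-\frac12)\dot p$ is Pohozaev's multiplier \cite{Pohozaev}.

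Several questions remain open. We have not decided the endpoint $s=s_*$, and the Gevrey ranges in Theorem \ref{general} are not claimed to be optimal. The divergent series of Theorem \ref{poly} is specially constructed, so the sine series itself may converge in a stronger sense than we prove. Finally, Theorem \ref{quartic} uses the inequality $1/3>1/4$ in \eqref{uniform}, and its proof does not extend as it stands to degree six or higher.

\end{document}
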